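\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\Nf}{N^{\mathrm{fid}}}
\newcommand{\Nt}{N^{\mathrm{tr}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\title{Optimal cloning of pure Gaussian states}
\author{Claude}
\date{Autonomous unpublished manuscript}
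\begin{document}

\begin{abstract}
We compute the optimal cloning fidelity of centered pure bosonic Gaussian states for all numbers of modes and copies, and determine their cloning sample complexity in trace distance. When the displacement is also unknown, we show that one extra copy of an $n$-mode state costs $\Theta(n^2/\log n)$ input copies at any fixed error.
\end{abstract}

\maketitle
\tableofcontents

The theory of approximate cloning, begun by Bu\v{z}ek--Hillery \cite{BH}, asks how well a quantum channel can turn $N$ copies of an unknown state into $M>N$ copies. For arbitrary pure states in finite dimension, Werner \cite{We} showed that the best fidelity is a ratio of dimensions of two irreducible representations. His theorem extends to highest weight orbits of compact groups and to fermionic Gaussian states \cite{CY,HLVG}. For bosons, the optimum is known for coherent states \cite{BCIM,CKNWW}. Unknown squeezing has been studied for particular optical cloners \cite{OPA} and for measure-and-prepare protocols \cite{CA}.

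The difficulty with unknown squeezing is that the symplectic group is not amenable, so a cloner cannot be averaged over it. The best previous results are due to Herasymenko--Lin--Verduyn Lunel--Grinko \cite[Theorem II.1 and the discussion following it]{HLVG}. For $N\to N+1$ cloning of $n$-mode pure Gaussian states to trace distance $\epsilon$, they prove that $O(n^2/\epsilon)$ copies suffice and that $\Omega_\epsilon(n)$ are necessary. For centered states they use a solvable subgroup to show that $O(n/\epsilon^2)$ copies suffice as well. They leave open the optimal fidelity, the joint dependence on $n$ and $\epsilon$ for centered states, and whether linearly many copies suffice for general Gaussian states.

Here we answer the second and third questions, and we answer the first for centered states. Let $\cS_1$ be the set of pure Gaussian states in $L^2(\bR^n)$, with no bound on the energy, and let $\cS_0\subset\cS_1$ consist of those with vanishing first moments. For $\kappa\in\{0,1\}$ and $M=N+K$ with $N,K\geq1$, put
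$$
 F_\kappa(n,N,M)=\sup_{\cE}\,\inf_{\psi\in\cS_\kappa}\big\langle\psi^{\otimes M},\cE\big(|\psi\rangle\langle\psi|^{\otimes N}\big)\psi^{\otimes M}\big\rangle,
$$
where $\cE$ runs over all channels. For $1\leq j\leq n$, set
\begin{equation}\label{eq:abm}
 a_j=\frac{N+1-\kappa-j}{2},\qquad b_j=\frac{M+1-\kappa-j}{2},\qquad m_j=\min\Big(n+1-j,\frac K4\Big).
\end{equation}

\begin{thm}[Theorem~\ref{thm:fid}]
If $N<n+\kappa$, then $F_\kappa(n,N,M)=0$. Otherwise
\begin{equation}\label{eq:main}
 F_\kappa(n,N,M)\leq\Big(\frac NM\Big)^{\kappa m_1}\prod_{j=1}^n\frac{\Gamma(a_j+m_j)\,\Gamma(b_j-m_j)}{\Gamma(a_j)\,\Gamma(b_j)}.
\end{equation}
An explicit channel attains this bound for all $K$ when $\kappa=0$, and for $K\geq4n+1$ when $\kappa=1$.
\end{thm}

For one squeezed mode this gives $F_0(1,1,2)=\Gamma(3/4)^2/\sqrt\pi=0.847\dots$, and $F_0(1,N,M)=N/(M-2)$ for $K\geq4$.

Let $\Nf_\kappa(n,K,\epsilon)$ (resp. $\Nt_\kappa(n,K,\epsilon)$) be the least $N\geq1$ for which some $N\to N+K$ cloner has fidelity at least $1-\epsilon$ (resp. error at most $\epsilon$ in the trace distance $\frac12\|\cdot\|_1$) on all of $\cS_\kappa$.

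\begin{thm}[Theorems~\ref{thm:cent} and \ref{thm:disp}]
Uniformly in $n,K\geq1$ and $0<\epsilon\leq\frac12$,
$$
 \Nt_0(n,K,\epsilon)\asymp\min\Big(\frac{nK^2}{\epsilon^2},\frac{n^2K}{\epsilon}\Big),\qquad\qquad \Nf_1(n,1,\epsilon)\asymp\frac{n^2}{\epsilon\log 2n}.
$$
For each fixed $0<\epsilon<1$, we have $\Nt_1(n,1,\epsilon)=\Theta_\epsilon(n^2/\log2n)$.
\end{thm}

Thus linearly many copies do not suffice for general Gaussian states. At a fixed small error, cloning them saves exactly a logarithmic factor over the $\Theta(n^2)$ copies needed to learn them \cite{CFG}. The classical problem behaves differently: a sample from a normal law with unknown mean and covariance can be enlarged by one point once its size is linear in $n$ \cite{AGHSV}. We do not determine the exact value of $F_1$ for $K\leq4n$. Jointly in $n$ and $\epsilon\leq\frac12$, our lower bound and the upper bound of \cite{HLVG} determine $\Nt_1(n,1,\epsilon)$ up to a factor $O(\log2n)$.

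The proofs run as follows. A solvable group $B$ acts simply transitively on $\cS_\kappa$. In the Schr\"odinger model, $\psi^{\otimes N}$ depends only on the Gram matrix $T$ of the $N$ positions, and Fourier analysis on $B$ splits a cloner according to the shift $S$ from the input Gram matrix to the output one. The fidelity is then bounded by the norm of an integral operator $\cK_S$, whose kernel is a Gaussian times a product of powers of principal minors. In triangular coordinates this norm can be estimated one row at a time. For the sample complexity we pass to a quadratic form in first order differential operators. With unknown displacement, $S$ is forced to have a positive eigenvalue, and the bound $n^2/\log n$ comes from following this eigenvalue through the principal submatrices.

Several of the tools are borrowed. Averaging over a triangular group is the Hunt--Stein method, as used by James--Stein \cite{JS}; see \cite{KH} for the quantum versions due to Holevo, Bogomolov and Ozawa. The integrals of principal minors and the measures in \S\ref{sec:cloner} are Gindikin's \cite{Gi}. The evaluation of such integrals in triangular coordinates is combined with Schur orthogonality for the Weil representation in \cite[\S2]{Liu}.\\

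\noindent\textbf{Notation.}
Matrices are indexed by $\{1-\kappa,\dots,n\}$, and $E_{jl}$ are the matrix units. We write $\Tr'A=\sum_{j\geq1}A_{jj}$ and $G[u]=u^\tp Gu$. For $x\in\bR^n$, let $\tilde x=x$ if $\kappa=0$ and $\tilde x=(1,x)$ if $\kappa=1$. Let $\cV_c$ be the space of real symmetric matrices, subject to $T_{00}=c$ if $\kappa=1$, with Lebesgue measure in the free entries. Let $\Omega_c\subset\cV_c$ consist of the positive definite matrices. Let $H$ be the group of lower triangular matrices with positive diagonal, subject to $R_{00}=1$ if $\kappa=1$. The constants implied by $\ll$ and $\asymp$ are absolute.

\section{Reducing to an integral operator}

\subsection{Gaussian states and the group $B$}
Up to a phase, each state in $\cS_\kappa$ equals
$$
 \psi_g(x)=(2\pi)^{-n/4}(\det R)^{1/2}\exp\Big(iX[\tilde x]-\frac14\sum_{j\geq1}(R\tilde x)_j^2\Big)
$$
for a unique $g=(X,R)\in B=\cV_0\times H$. We make $B$ a group by
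$$
 (X,R)(X',R')=(X+R^\tp X'R,\,R'R),
$$
where the $(0,0)$ entry of the first component is reset to $0$ if $\kappa=1$. This group is solvable, hence amenable.

For $j\geq1$, put $d_j=j-1+\kappa$ and write the $j$-th row of $R$ as $\sqrt{2\lambda_j}\,(-\beta_j,1,0,\dots,0)$ with $\beta_j\in\bR^{d_j}$. Then $dR=\prod_jd\beta_j\,d\lambda_j/\lambda_j$ is a left Haar measure on $H$, and $dg=dX\,dR$ is a \emph{right} Haar measure on $B$. We rescale $dX$ so that the Fourier transform $L^2(\cV_c)\to L^2(\cV_0,dX)$ with kernel $e^{-i\Tr XS}$ is unitary. Let $d_lg$ be the image of $dg$ under inversion. There is a character $\Delta$ with $d(g_0g)=\Delta(g_0)\,dg$ and $dg=\Delta(g)\,d_lg$.

\subsection{Gram matrices}\label{sec:gram}
For $T\in\Omega_c$, let $G_j$ be the block with indices $<j$, and define
$$
 u_j=G_j^{-1}(T_{lj})_{l<j},\qquad t_j=T_{jj}-G_j[u_j].
$$
Then $\det G_j=c^\kappa\prod_{1\leq l<j}t_l$ and $\frac12(RTR^\tp)_{jj}=\lambda_j(t_j+G_j[\beta_j-u_j])$. For $\ba\in\bR^n_{>0}$, put
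\begin{equation}\label{eq:w}
 w_\ba(T|R)=\varrho_\ba(T)\,e^{-\frac12\Tr'RTR^\tp}\prod_{j=1}^n\lambda_j^{a_j+d_j/2},\qquad
 \varrho_\ba(T)=\prod_{j=1}^n\frac{t_j^{a_j-1}}{\pi^{d_j/2}\,\Gamma(a_j)\,(\det G_j)^{1/2}}.
\end{equation}
Integrating row by row shows that $w_\ba(\cdot|R)$ is a probability density on $\Omega_c$, and that
\begin{equation}\label{eq:mu}
 \mu(T):=\int_Hw_\ba(T|R)\,dR=\prod_{j=1}^n\frac1{t_j\det G_j}=c^{-\kappa n}\prod_{j=1}^nt_j^{-(n+1-j)}
\end{equation}
does not depend on $\ba$.

The group $H$ acts simply transitively on $\Omega_c$ by $T\mapsto RTR^\tp$, with a Jacobian $J(R)$ independent of $T$ and $c$. The formula
$$
 U(g)h(T)=e^{i\Tr XT}J(R)^{1/2}h(RTR^\tp)
$$
defines a projective unitary representation of $B$ on $L^2(\Omega_c)$. Given $\ba,\bb\in\bR^n_{>0}$, define unit vectors
$$
 v_g=e^{i\Tr XT}w_\ba(T|R)^{1/2}\in L^2(\Omega_N),\qquad v^+_g=e^{i\Tr XT^+}w_\bb(T^+|R)^{1/2}\in L^2(\Omega_M).
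$$
Then $v_g=U(g)v_1$. Throughout, a superscript $+$ marks quantities attached to the output.

Suppose that $N\geq n+\kappa$ and that $\ba,\bb$ are as in \eqref{eq:abm}. Under the density $|\psi_g^{\otimes N}|^2$, the Gram matrix $T=\sum_{k=1}^N\tilde x_k\tilde x_k^\tp$ has density $w_\ba(T|R)$. Indeed, $u_j$ and $t_j$ are the least squares coefficient and the residual sum of squares in a normal linear regression with $d_j$ regressors, and $2a_j=N-d_j$. Moreover $\psi_g^{\otimes N}/\psi_1^{\otimes N}=(v_g/v_1)(T)$. Hence $h\mapsto(h/v_1)(T)\,\psi_1^{\otimes N}$ is an isometry carrying $v_g$ to $\psi_g^{\otimes N}$ for every $g$. The same holds for $M$ copies, so cloning is equivalent to converting $v_g$ into $v_g^+$.

We will use the following case of the Duflo--Moore orthogonality relations \cite{DM}:
\begin{equation}\label{eq:orth}
 \int_B|\langle h_1,U(g)h_2\rangle|^2\,dg=\|h_2\|^2\int_{\Omega_N}|h_1(T)|^2\mu(T)\,dT.
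\end{equation}
By Plancherel's theorem in $X$, the left side is $\int|h_1(T)|^2\int_H|h_2(RTR^\tp)|^2J(R)\,dR\,dT$. The map $R\mapsto RTR^\tp$ sends $J(R)\,dR$ to a multiple of Lebesgue measure. Taking $h_2=v_1$ shows that the multiple is $\mu(T)$, which proves \eqref{eq:orth}.

\subsection{Averaging over $B$}
Let $\ba,\bb\in\bR_{>0}^n$ be arbitrary. For $S\in\cV_K$, let $\cK_S$ be the operator from $L^2(\Omega_N\cap(\Omega_M-S))$ to $L^2(H)$ with kernel
$$
 \cK_S(R,T)=\big(w_\ba(T|R)\,w_\bb(T+S|R)/\mu(T)\big)^{1/2}.
$$

\begin{prop}\label{prop:HS}
Suppose that $\|\cK_S\|^2\leq C$ for all $S$. Then any operators $Y_k:L^2(\Omega_N)\to L^2(\Omega_M)$ with $\sum_kY_k^*Y_k\leq1$ satisfy
$$
 F:=\inf_{g\in B}\sum_k|\langle v_g^+,Y_kv_g\rangle|^2\leq C.
$$
\end{prop}
\begin{proof}
{\em Step 1}: We show that every bounded operator $Y$ satisfies
\begin{equation}\label{eq:Y}
 \int_B|\langle v^+_g,Yv_g\rangle|^2\,dg\leq C\int_B\|Yv_g\|^2\,dg.
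\end{equation}
We may assume that the right side is finite. Apply \eqref{eq:orth} with $h_1$ running over the images under $Y^*$ of an orthonormal basis. It shows that $Y\mu^{1/2}$ extends to a Hilbert--Schmidt operator, whose kernel $\alpha(T^+,T)$ has $\|\alpha\|^2=\int\|Yv_g\|^2dg$. Since $\mu^{-1}$ is a polynomial, $\mu^{-1/2}v_g$ is square integrable. Putting $\alpha_S(T)=\alpha(T+S,T)$, we get
$$
 \langle v_g^+,Yv_g\rangle=\int_{\cV_K}e^{-i\Tr XS}\,(\cK_S\alpha_S)(R)\,dS.
$$
By Plancherel's theorem, the left side of \eqref{eq:Y} is $\int\|\cK_S\alpha_S\|^2dS\leq C\|\alpha\|^2$.

{\em Step 2}: We localize. Choose $h_0\in L^2(\Omega_N)$ with $\int|h_0|^2\mu=1$. For compact $E\subset B$, put
$$
 P_E=\int_EU(g)|h_0\rangle\langle h_0|U(g)^*\,d_lg.
$$
By \eqref{eq:orth}, $0\leq P_E\leq1$ and $P_E$ increases strongly to $1$ as $E$ exhausts $B$. Writing $|E|=\int_Edg$, we also have
$$
 \int_B\|P_Ev_g\|^2dg\leq\int_B\langle v_g,P_Ev_g\rangle\,dg=\int_E\Delta(g)\,d_lg=|E|.
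$$
Assume $F>0$ and let $0<\eta<\sqrt F$. Choose a compact set $L\ni1$ with $\langle v_1,(1-P_L)v_1\rangle\leq\eta^2$. Since $B$ is amenable, there is a compact set $E_0$ such that $E=E_0L$ satisfies $0<|E|\leq(1+\eta)|E_0|$ \cite{EG}. For $g\in E_0$,
$$
 \|(1-P_E)v_g\|^2\leq\langle v_g,(1-P_{gL})v_g\rangle\leq\eta^2.
$$
The triangle inequality and \eqref{eq:Y} now give
$$
 (\sqrt F-\eta)^2|E_0|\leq\sum_k\int_B|\langle v_g^+,Y_kP_Ev_g\rangle|^2dg\leq C|E|.
$$
Let $\eta\to0$.
\end{proof}

\section{Computing the optimal fidelity}
Denote the right side of \eqref{eq:main} by $C(\ba,\bb,\bfm)$, whether or not its arguments are given by \eqref{eq:abm}.

\subsection{The norm of $\cK_S$}
Fix $S$ and put $T^+=T+S$. Fix also an index $j$ and the block $G_j$, and drop $j$ from the notation. Put $\xi=\det G/\det G^+$. For real $a,b$, consider the kernel
$$
 k_{a,b}=\xi^{1/4}\pi^{-d/2}\lambda^{(a+b+d)/2}\,t^{a/2}(t^+)^{(b-1)/2}\,e^{-\frac\lambda2\left(t+G[\beta-u]+t^++G^+[\beta-u^+]\right)}.
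$$
It maps functions of the row $y=(T_{jl})_{l\leq j}$, on the region $t,t^+>0$ with Lebesgue measure, to functions of $(\beta,\lambda)$ with measure $d\beta\,d\lambda/\lambda$.

\begin{prop}\label{prop:row}
Let $0\leq\theta\leq1$, $a+\theta>0$ and $b-\theta>0$. If $\theta\in\{0,1\}$ or $a+\theta=b-\theta$, then
$$
 \|k_{a,b}\|^2\leq\Gamma(a+\theta)\,\Gamma(b-\theta)\,\xi^\theta.
$$
\end{prop}
\begin{proof}
Let $\theta=0$. Then $k_{a,b}^2=\Gamma(a)\Gamma(b)PQ$, where $P$ and $Q$ are the $j$-th factors of $w_\ba(T|R)/\mu(T)$ and $w_\bb(T^+|R)$. They satisfy $\int P\,d\beta\,d\lambda/\lambda=1$ and $\int Q\,dy\leq1$. By Cauchy--Schwarz,
$$
 \Big|\int k_{a,b}\,h\,dy\Big|^2\leq\Gamma(a)\Gamma(b)\int P|h|^2\,dy,
$$
and integrating over $(\beta,\lambda)$ gives the bound.

Next, $k_{a,b}$ equals $\xi^{1/2}$ times the kernel $k_{b-1,a+1}$ formed with $T$ and $T^+$ interchanged. This gives the case $\theta=1$.

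Finally, if $a+\theta=b-\theta=p$, then $k_{a,b}=k_{p,p}^{1-\theta}\,k_{p-1,p+1}^{\theta}$ pointwise. H\"older's inequality, applied to the associated bilinear forms on nonnegative functions, gives $\|k_{a,b}\|\leq\|k_{p,p}\|^{1-\theta}\|k_{p-1,p+1}\|^\theta$. The first two cases bound the square of this by $\Gamma(p)^2\xi^\theta$.
\end{proof}

\begin{prop}\label{prop:norm}
Let $\ba,\bb\in\bR^n_{>0}$, $\bfm\in\bR^n$ and $m_{n+1}=0$. Assume for each $j$ that $m_j<b_j$, that $\theta_j=m_j-m_{j+1}$ lies in $[0,1]$, and that either $\theta_j\in\{0,1\}$ or $a_j+m_j=b_j-m_j$. Then $\|\cK_S\|^2\leq C(\ba,\bb,\bfm)$ for all $S\in\cV_K$.
\end{prop}
\begin{proof}
Write $k^{(j)}_{a,b}$ and $\xi_j=\det G_j/\det G_j^+$ for the objects attached to row $j$. By \eqref{eq:w} and \eqref{eq:mu},
$$
 \cK_S=\prod_{j=1}^n\big(\Gamma(a_j)\Gamma(b_j)\big)^{-1/2}\,k^{(j)}_{a_j,b_j}.
$$
Let $I_j$ be the squared norm of the kernel $\xi_{j+1}^{m_{j+1}/2}\prod_{l\leq j}k^{(l)}_{a_l,b_l}$, acting in the first $j$ rows of $T$ and $R$. Since $\xi_{j+1}=\xi_jt_j/t_j^+$,
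$$
 \xi_{j+1}^{m_{j+1}/2}\,k^{(j)}_{a_j,b_j}=\xi_j^{m_{j+1}/2}\,k^{(j)}_{a_j+m_{j+1},\,b_j-m_{j+1}}.
$$
The factors with $l<j$ are nonnegative and do not involve row $j$. By Minkowski's integral inequality, we may therefore replace the last factor by its operator norm, taken with the earlier rows of $T$ fixed. Proposition~\ref{prop:row} with $\theta=\theta_j$ gives
$$
 I_j\leq\Gamma(a_j+m_j)\,\Gamma(b_j-m_j)\,I_{j-1}.
$$
Since $I_0=\xi_1^{m_1}=(N/M)^{\kappa m_1}$, the proposition follows.
\end{proof}

\subsection{The cloner}\label{sec:cloner}
Let $N\geq n+\kappa$ and let $\ba,\bb,\bfm$ be as in \eqref{eq:abm}. Assume that $\kappa=0$ or $K\geq4n+1$, and put $s_j=K/2-2m_j\geq0$. We first construct a measure $\nu$ on the positive semidefinite matrices in $\cV_K$ with
\begin{equation}\label{eq:nu}
 \int e^{-\frac12\Tr'RSR^\tp}\,\nu(dS)=\prod_{j=1}^n\lambda_j^{-s_j}.
\end{equation}

For $1\leq l\leq n$ and $r>0$, consider the vectors $y=(0,\dots,0,y_l,\dots,y_n)$ with $y_l>0$. Let $\nu_{l,r}$ be the image under $y\mapsto yy^\tp$ of the measure
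$$
 \frac{2y_l^{2r-1}}{\Gamma(r)}\,dy_l\prod_{j>l}\frac{dy_j}{\sqrt\pi}.
$$
Its transform in the sense of \eqref{eq:nu} is $\lambda_l^{-r}\prod_{j>l}\lambda_j^{-1/2}$. If $\kappa=1$, let $\nu_0$ be the image of $\prod_{j\geq1}dy_j/\sqrt\pi$ for $y=(\sqrt K,y_1,\dots,y_n)$, whose transform is $\prod_j\lambda_j^{-1/2}$. If $\kappa=0$, let $\nu_0$ be the unit mass at $0$. Define recursively
$$
 r_j=s_j-\tfrac\kappa2-\tfrac12\#\{1\leq l<j:r_l>0\}.
$$
These numbers are nonnegative, because $s_1\geq\kappa/2$ and $s_{j+1}=s_j+2$ whenever $s_j>0$. The convolution $\nu$ of $\nu_0$ with all the $\nu_{j,r_j}$ for which $r_j>0$ satisfies \eqref{eq:nu}.

Now put $T^+=T+S$ and define
$$
 p(T,S)=\int_H\frac{w_{\ba+\bfm}(T|R)}{\mu(T)}\,e^{-\frac12\Tr'RSR^\tp}\prod_{j}\lambda_j^{s_j}\,dR=\frac{\varrho_{\ba+\bfm}(T)\,\mu(T^+)}{\mu(T)\,\varrho_{\bb-\bfm}(T^+)}.
$$
The second equality uses \eqref{eq:mu} and $a_j+m_j+s_j=b_j-m_j$. By \eqref{eq:nu} and \eqref{eq:mu}, $\int p(T,S)\,\nu(dS)=1$. Hence
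$$
 (Vh)(T+S,S)=p(T,S)^{1/2}h(T),
$$
extended by zero, is an isometry $L^2(\Omega_N)\to L^2(\Omega_M)\otimes L^2(\nu)$. The cloner applies $V$ and discards $L^2(\nu)$.

\begin{prop}\label{prop:att}
This channel converts $v_g$ into $v_g^+$ with fidelity $C(\ba,\bb,\bfm)$ for every $g$.
\end{prop}
\begin{proof}
From \eqref{eq:w} and \eqref{eq:mu},
$$
 \frac{\varrho_\ba(T)\,p(T,S)\,\varrho_\bb(T^+)}{\varrho_{\ba+\bfm}(T)^2}=\Big(\frac NM\Big)^{\kappa n}\prod_{j=1}^n\frac{\Gamma(a_j+m_j)\Gamma(b_j-m_j)}{\Gamma(a_j)\Gamma(b_j)}\Big(\frac{t_j}{t_j^+}\Big)^{n+1-j-m_j}.
$$
If $m_j\neq n+1-j$, then $\kappa=0$ and $s_1=\dots=s_j=0$. In that case the first $j$ rows of $S$ vanish $\nu$-almost everywhere, and $t_j^+=t_j$. Also $m_1=n$ if $\kappa=1$. So the right side is the constant $C=C(\ba,\bb,\bfm)$. Since $w_{\ba+\bfm}$ has integral $1$, we obtain
$$
 \langle v_g^+,(Vv_g)(\cdot,S)\rangle=C^{1/2}\,e^{-i\Tr XS}\,e^{-\frac14\Tr'RSR^\tp}\prod_j\lambda_j^{s_j/2}.
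$$
By \eqref{eq:nu}, the squared norm of this function in $L^2(\nu)$ is $C$.
\end{proof}

\begin{rmk}
For $\kappa=0$, the shift $S$ has rank $\#\{1\leq k\leq n:4k<K\}$. When $K\leq4$, the channel simply identifies the span of the $N$-copy states with that of the $M$-copy states. The idea of cloning by such an identification is due to \cite{HLVG}.
\end{rmk}

\subsection{The optimal fidelity}
\begin{thm}\label{thm:fid}
If $N<n+\kappa$, then $F_\kappa(n,N,M)=0$. If $N\geq n+\kappa$, then \eqref{eq:main} holds, and the channel of \S\ref{sec:cloner} attains it whenever $\kappa=0$ or $K\geq4n+1$.
\end{thm}
\begin{proof}
For $N\geq n+\kappa$, the data \eqref{eq:abm} satisfy the hypotheses of Proposition~\ref{prop:norm}, because $\theta_j=1$ unless $m_j=K/4$. The assertion follows from Propositions~\ref{prop:HS}, \ref{prop:norm} and \ref{prop:att}.

One can append vacuum modes and later discard them, so $F_\kappa$ is nonincreasing in $n$. It therefore remains to treat $N=n+\kappa-1$, where $a_n=0$ and the residual $t_n$ vanishes. For $0<\alpha<b_n$, give the cloner the additional state
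$$
 e^{iX_{nn}t}\big(\lambda_n^\alpha\,t^{\alpha-1}e^{-\lambda_nt}/\Gamma(\alpha)\big)^{1/2}\in L^2(\bR_{>0}).
$$
This cannot decrease the optimal fidelity. The argument of \S\ref{sec:gram}, applied to $T+tE_{nn}$, identifies the enlarged input with $v_g$ for the parameter $(a_1,\dots,a_{n-1},\alpha)$. Apply Propositions~\ref{prop:HS} and \ref{prop:norm} with $m_1=\dots=m_n=\min(1,(b_n-\alpha)/2)$. The resulting bound is $1/\Gamma(\alpha)$ times a quantity that stays bounded as $\alpha\to0$, so it tends to $0$.
\end{proof}

\section{Reducing to a differential inequality}

\subsection{The quadratic form $\cQ$}
In this section $1\leq j\leq n$ and $1-\kappa\leq l\leq j$. Let $D_{jl}$ be the derivative along the flow $R\mapsto\exp(tE_{jl})R$. This flow preserves $dR$. On $\cV_K\times H$, put
$$
 A=RSR^\tp,\qquad\nabla_{jl}=D_{jl}-\tfrac12(A_{jl}-K\delta_{jl}).
$$
Call a Hilbert space valued function $f(S,R)$ \emph{admissible} if it is smooth, Schwartz in $S$ uniformly in $R$, compactly supported in $R$, and of norm $1$ in $L^2(dS\,dR)$. We write $\bE$ and $\bP$ for expectation and probability under $|f|^2dS\,dR$, and define
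$$
 \cQ_j=\sum_{l<j}\|\nabla_{jl}f\|^2,\qquad\cQ=\cQ(f)=\sum_{j=1}^n\Big(\cQ_j+\frac12\|\nabla_{jj}f\|^2\Big).
$$

\begin{prop}\label{prop:Q}
Suppose that an $N\to M$ cloner has fidelity at least $1-\epsilon>0$ on $\cS_\kappa$, and put $\epsilon'=\epsilon/(1-\epsilon)$. For every $\eta>0$ there is an admissible $f$ with $\cQ(f)\leq M\epsilon'+\eta$. If the trace distance error is at most $\epsilon$, we can also require
$$
 \sum_{j=1}^n(\bE A_{jj}-K)^2\leq8M\epsilon'^2+\eta.
$$
\end{prop}
\begin{proof}
Let $V$ be a Stinespring isometry of the cloner, and put
$$
 \phi(g)=\big(\langle\psi_g^{\otimes M}|\otimes1\big)V\psi_g^{\otimes N}.
$$
This is a smooth function on $B$ with values in the environment, and $1-\epsilon\leq|\phi|^2\leq1$. Transport the operators $A_{jl}$ and $\nabla_{jl}$ to $B$ by the Fourier transform with kernel $e^{-i\Tr XS}$. Then $A_{jl}$ is $i$ times the derivative along right translation by $(\frac t2(E_{jl}+E_{lj}),1)$, plus a multiplication operator. The field $D_{jl}$ also generates right translations. So each $\nabla_{jl}$ is a left invariant complex vector field $Z_{jl}$ plus a multiplication operator.

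Let $T$ and $T^+$ be the Gram matrices of the input and output positions. Put $W=RTR^\tp$ and $W^+=RT^+R^\tp$. Write $\phi[W_{jl}]$ (resp. $\phi[W^+_{jl}]$) for the result of multiplying $\psi_g^{\otimes N}$ by $W_{jl}$ (resp. $\psi_g^{\otimes M}$ by $W^+_{jl}$) in the definition of $\phi$. Differentiating the formula for $\psi_g$ gives
$$
 A_{jl}\phi=\phi[W^+_{jl}]-\phi[W_{jl}],\qquad D_{jl}\phi=\tfrac12(N+M)\delta_{jl}\phi-\tfrac12\phi[W_{jl}]-\tfrac12\phi[W_{jl}^+].
$$
Therefore
$$
 \nabla_{jl}\phi=-\big(\langle e_{jl}|\otimes1\big)V\psi_g^{\otimes N},\qquad e_{jl}=(W^+_{jl}-M\delta_{jl})\,\psi_g^{\otimes M}.
$$
Under $|\psi_g|^2$, the variables $(R\tilde x)_j$, $j\geq1$, are independent standard normals. Hence the $e_{jl}$ are orthogonal to each other and to $\psi_g^{\otimes M}$, and $\|e_{jl}\|^2=M(1+\delta_{jl})$. Bessel's inequality gives, at every point of $B$,
\begin{equation}\label{eq:B1}
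 \sum_{l\leq j}\frac{|\nabla_{jl}\phi|^2}{1+\delta_{jl}}\leq M(1-|\phi|^2)\leq M\epsilon.
\end{equation}
Let $\rho$ be the output state. If the trace distance error is at most $\epsilon$, the traceless operator $\rho-|\psi_g\rangle\langle\psi_g|^{\otimes M}$ has operator norm at most $\epsilon$. Bessel's inequality then gives
\begin{equation}\label{eq:B2}
 \sum_j|\langle\phi,\nabla_{jj}\phi\rangle|^2=\sum_j|\langle e_{jj},\rho\,\psi_g^{\otimes M}\rangle|^2\leq2M\epsilon^2.
\end{equation}

Since $B$ is amenable, its right regular representation has almost invariant unit vectors of compact support. Smoothing them with a fixed bump function produces $\chi\in C_c^\infty(B)$ of norm $1$ with all $\|Z_{jl}\chi\|$ arbitrarily small. Let $f$ be the inverse Fourier transform of $\chi\phi/\|\chi\phi\|$. We have
$$
 \|\chi\phi\|^2\geq1-\epsilon,\qquad\nabla_{jl}(\chi\phi)=\chi\nabla_{jl}\phi+(Z_{jl}\chi)\phi,\qquad\operatorname{Re}\langle f,\nabla_{jj}f\rangle=-\tfrac12(\bE A_{jj}-K).
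$$
The two assertions follow by averaging \eqref{eq:B1} and \eqref{eq:B2} against $|\chi|^2$, using Jensen's inequality for the second.
\end{proof}

\subsection{Lower bounds from test functions}
Let $f$ be admissible. Let $\omega$ be a real measurable function of $A$ which is $C^1$ along the flow of $D_{jl}$, with $\omega$ and $D_{jl}\omega$ of polynomial growth. Expanding $\|(\nabla_{jl}+\omega)f\|^2\geq0$ and integrating by parts along the flow gives
\begin{equation}\label{eq:stein}
 \|\nabla_{jl}f\|^2\geq\bE\big[D_{jl}\omega+(A_{jl}-K\delta_{jl})\,\omega-\omega^2\big].
\end{equation}
Since $D_{jj}A_{jj}=2A_{jj}$, the choices $\omega=A_{jj}-K$ and $\omega=\frac12(A_{jj}-K)$ give
\begin{equation}\label{eq:diag}
 \|\nabla_{jj}f\|^2\geq2\,\bE A_{jj},\qquad\|\nabla_{jj}f\|^2\geq\bE\big[A_{jj}+\tfrac14(A_{jj}-K)^2\big].
\end{equation}

Let $A^{(j)}$ be the block of $A$ with indices $\leq j$, and let $\sigma=(A_{jl})_{l<j}$. For $l<j$, the field $D_{jl}$ annihilates $A^{(j-1)}$, sends $\sigma$ to the $l$-th column of $A^{(j-1)}$, and sends $A_{jj}$ to $2\sigma_l$. For a vector $\omega=(\omega_l)_{l<j}$, put $\dv\omega=\sum_{l<j}D_{jl}\omega_l$. Summing \eqref{eq:stein} over $l<j$ gives
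\begin{equation}\label{eq:vec}
 \cQ_j\geq\bE\big[\dv\omega+\sigma\cdot\omega-|\omega|^2\big].
\end{equation}
If the matrix $\Theta$ depends only on $A^{(j-1)}$, then $\dv(\Theta\sigma)=\Tr\Theta A^{(j-1)}$. Taking for $\Theta$ the projection onto the positive spectrum of $A^{(j-1)}$, we get
\begin{equation}\label{eq:pos}
 \cQ_j\geq\bE\Tr A^{(j-1)}_+,
\end{equation}
where the subscript $+$ denotes the positive part.

\section{Computing the sample complexity}

\subsection{Centered states}
\begin{thm}\label{thm:cent}
For $0<\epsilon\leq\frac12$, we have $\Nt_0(n,K,\epsilon)\asymp\min(nK^2/\epsilon^2,\,n^2K/\epsilon)$.
\end{thm}
\begin{proof}
For $K=1$, the upper bounds $O(n/\epsilon^2)$ and $O(n^2/\epsilon)$ are the results of \cite{HLVG} quoted in the introduction. For general $K$, apply an $N\to N+1$ cloner of error $\epsilon/K$ a total of $K$ times, each time to $N$ of the copies. The total error is at most $\epsilon$.

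Conversely, take a cloner with trace distance error at most $\epsilon$. Its fidelity is at least $1-\epsilon$. By \eqref{eq:diag} and \eqref{eq:pos}, every admissible $f$ satisfies
$$
 \cQ\geq\sum_{j=1}^n(n+1-j)\,\bE A_{jj}\geq\frac{Kn(n+1)}2-n^{3/2}\Big(\sum_j(\bE A_{jj}-K)^2\Big)^{1/2}.
$$
Proposition~\ref{prop:Q} therefore gives
$$
 \frac{Kn(n+1)}2\leq\frac{\epsilon}{1-\epsilon}\Big(M+\sqrt{8Mn^3}\Big).
$$
So $M\gg\min(n^2K/\epsilon,\,nK^2/\epsilon^2)$, and it remains to check that $M\leq4N$. This is clear if $K\leq3$. If $K\geq4$, it follows from $\frac12\leq F_0(n,N,M)\leq F_0(1,N,M)=N/(M-2)$.
\end{proof}

\subsection{The form $\cQ$ for displaced states}
From now on $\kappa=K=1$, so that $A_{00}=1$.

\begin{prop}\label{prop:low}
Every admissible $f$ satisfies $\cQ(f)\gg n^2/\log2n$.
\end{prop}
\begin{proof}
By \eqref{eq:pos}, $\cQ\geq n$. So we may assume that $n$ is large and that $\cQ\leq n^2$. Let $\Lambda_j\geq1$ be the largest eigenvalue of $A^{(j)}$, and let $z_j$ be a corresponding unit eigenvector, chosen as a measurable function of $A^{(j)}$. Define
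$$
 r_j=\Tr\frac{(A^{(j)})^2}{1+(A^{(j)})^2},\qquad p_j=\frac{\det(i-A^{(j)})}{\det(i-A^{(j-1)})},\qquad\tau_j=\frac{z_{j-1}\cdot(A_{jl})_{l<j}}{\Lambda_{j-1}}.
$$
By Cauchy interlacing, $\Lambda_j$ and $\Tr A^{(j)}_+$ are nondecreasing in $j$. So is $r_j$, as one sees by treating the positive and negative eigenvalues separately.

While working in row $j$, we write $A'=A^{(j-1)}$, $\Theta=A'(1+A'^2)^{-1}$ and $q=(1+A'^2)^{-1}[\sigma]$. The Schur complement formula gives
\begin{equation}\label{eq:p}
 p_j=i-A_{jj}-(i-A')^{-1}[\sigma]=\Theta[\sigma]-A_{jj}+i(1+q).
\end{equation}
In particular $|p_j|\geq1+q\geq1$.

{\em Step 1}: We show that, pointwise,
\begin{equation}\label{eq:tau}
 \tau_j^2\leq2\,|p_j|\log(\Lambda_j/\Lambda_{j-1}).
\end{equation}
Let $\alpha_k$ be the eigenvalues of $A'$, and let $\hat\sigma_k$ be the coordinates of $\sigma$ in an orthonormal eigenbasis containing $z_{j-1}$. For $x>\Lambda_j$, the matrix $x-A^{(j)}$ is positive definite, so $x-A_{jj}>\sum_k\hat\sigma_k^2/(x-\alpha_k)$. By \eqref{eq:p},
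\begin{align*}
 |p_j|\sqrt{1+x^2}\geq\operatorname{Re}p_j+x\operatorname{Im}p_j&\geq\sum_k\hat\sigma_k^2\Big(\frac1{x-\alpha_k}+\frac{x+\alpha_k}{1+\alpha_k^2}\Big)\\
 &=\sum_k\frac{(1+x^2)\,\hat\sigma_k^2}{(x-\alpha_k)(1+\alpha_k^2)}\geq\frac{(1+x^2)\,\tau_j^2}{2(x-\Lambda_{j-1})}.
\end{align*}
Thus $\tau_j^2\leq2|p_j|(1-\Lambda_{j-1}/x)\leq2|p_j|\log(x/\Lambda_{j-1})$. Let $x$ decrease to $\Lambda_j$.

{\em Step 2}: Put $m=\lfloor n/8\rfloor$. We show that, for every $\eta>0$,
\begin{equation}\label{eq:four}
\begin{aligned}
 \bE\sum_{j=1}^nA_{jj}^2&\ll n^2,&\qquad\bE\Tr A_+^{(4m)}&\leq2n,\\
 \bE\sum_{j=1}^n\frac{r_{j-1}^2}{|p_j|}&\ll n^2,&\qquad\bE\,\#\{j:|\tau_j|\leq\eta\}&\leq2\pi\eta\sqrt{n\cQ}.
\end{aligned}
\end{equation}
The first estimate follows from \eqref{eq:diag}, whose second inequality now reads $\|\nabla_{jj}f\|^2\geq\frac14\bE(A_{jj}+1)^2$. The second follows by summing \eqref{eq:pos} over $j>4m$.

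For the third, write $r=r_{j-1}=\Tr\Theta A'$ and $p=p_j$, and use \eqref{eq:vec} with $\omega=r\,\Theta\sigma/(4|p|)$. By \eqref{eq:p}, the vector $(D_{jl}p)_{l<j}$ equals $-2i(i-A')^{-1}\sigma$, which has length $2\sqrt q$. Also $|\Theta\sigma|^2\leq q\leq|p|$. Hence
$$
 \dv\omega\geq\frac{r(r-2)}{4|p|},\qquad\sigma\cdot\omega=\frac{r(\operatorname{Re}p+A_{jj})}{4|p|}\geq-\frac r4-\frac{r|A_{jj}|}{4|p|},\qquad|\omega|^2\leq\frac{r^2}{16|p|}.
$$
Using $|p|\geq1$, and $ry/4\leq r^2/16+y^2/4$ with $y=2+|A_{jj}|$, we obtain
$$
 \cQ_j\geq\bE\Big[\frac{r^2}{8|p|}-\frac{(2+|A_{jj}|)^2}4-\frac r4\Big].
$$
Sum over $j$, and use $r\leq n$ together with the first estimate.

For the fourth, use \eqref{eq:vec} with $\omega=c\arctan(\tau_j/\eta)\,z_{j-1}$, where $c\geq0$ is a constant. Then
$$
 \dv\omega=\frac{c\eta}{\eta^2+\tau_j^2},\qquad\sigma\cdot\omega\geq0,\qquad|\omega|^2\leq\frac{\pi^2c^2}4.
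$$
So $\cQ_j\geq c\,\bP(|\tau_j|\leq\eta)/(2\eta)-\pi^2c^2/4$. Optimizing in $c$ gives $\bP(|\tau_j|\leq\eta)\leq2\pi\eta\sqrt{\cQ_j}$. Sum over $j$ and apply Cauchy--Schwarz.

{\em Step 3}: Take $\eta^2=8\log(10n)/m$. By Markov's inequality, there is one matrix $A$ at which each of the four quantities in \eqref{eq:four} is at most five times its stated bound. We fix this matrix. It satisfies
$$
 \Tr|A^{(4m)}|=2\Tr A_+^{(4m)}-\Tr A^{(4m)}\ll n^{3/2}.
$$
By the inequality of arithmetic and geometric means,
$$
 \prod_{m<j\leq4m}|p_j|\leq|\det(i-A^{(4m)})|\leq\Big(1+\frac{\Tr|A^{(4m)}|}{4m+1}\Big)^{4m+1}.
$$
So these $3m$ numbers $|p_j|$ have geometric mean $\ll n^{2/3}$, and hence $\sum_{m<j\leq4m}|p_j|^{-1}\gg n^{1/3}$. Since $r_j$ is nondecreasing, the third estimate in \eqref{eq:four} gives $r_m\ll n^{5/6}$.

Now apply $\log(1+t)\leq\frac t{1+t}(1+\log(1+t))$ to the squared eigenvalues of $A^{(m)}$, all of which are $\ll n^3$. This gives
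$$
 \sum_{j=1}^m\log|p_j|\leq\tfrac12\log\det\big(1+(A^{(m)})^2\big)\ll r_m\log n\ll n^{5/6}\log n.
$$
Hence, for large $n$, at most $m/4$ indices $j\leq m$ have $|p_j|>2$.

On the other hand, $\Lambda_0=1$ and $\Lambda_m\leq10n$. So at least $m/2$ indices $j\leq m$ have $\log(\Lambda_j/\Lambda_{j-1})\leq2\log(10n)/m$. By \eqref{eq:tau}, at least $m/4$ indices have $|\tau_j|\leq\eta$. The fourth estimate gives $m/4\leq10\pi\eta\sqrt{n\cQ}$, that is, $\cQ\gg n^2/\log n$.
\end{proof}

\subsection{A cloner for displaced states}
The matching cloner appends one artificial position. In the Cholesky frame of the input, the variances of its coordinates form a slowly increasing geometric progression.

\begin{prop}\label{prop:up}
Put $\ell=\log2n$. If $N\geq\max(2n+4,\,n^2/\ell)$, there is an $N\to N+1$ cloner whose fidelity $F$ is constant on $\cS_1$ and satisfies $-\log F\ll n^2/(N\ell)$.
\end{prop}
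\begin{proof}
Put $\gamma_0=1$, and $\gamma_j=(2n)^{(j-n)/(2n)}$ for $1\leq j\leq n$. Summing geometric series gives
\begin{equation}\label{eq:gam}
 \Sigma:=\sum_{j=1}^n\gamma_j\ll\frac n\ell,\qquad\sum_{0\leq l<j\leq n}\frac{\gamma_l}{\gamma_j}\ll n^{3/2}+\frac{n^2}\ell\ll\frac{n^2}\ell.
\end{equation}
Let $\zeta\in\bR^n$ have independent centered normal coordinates with variances $\gamma_j$. For $T\in\Omega_N$ with lower triangular Cholesky factor $L$, let $p(y|T)$ be the density of the vector $y\in\bR^n$ defined by $\tilde y=L\tilde\zeta/\sqrt N$. Put $T^+=T+\tilde y\tilde y^\tp\in\Omega_M$. The cloner applies the isometry
$$
 (Vh)(T^+,y)=p(y|T)^{1/2}h(T)
$$
and discards $y$. With $\ba,\bb$ as in \eqref{eq:abm}, its fidelity at $g=(X,R)$ is
$$
 F=\int\Big(\int\big(w_\ba(T|R)\,p(y|T)\,w_\bb(T^+|R)\big)^{1/2}dT\Big)^2dy.
$$
The substitution $(T,\tilde y)\mapsto(RTR^\tp,R\tilde y)$ replaces $L$ by $RL$ and shows that $F$ does not depend on $R$. We take $R=1$.

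Let $q$ be the density of $\zeta$, and let $\bE$ now refer to the density $w_\ba(T|1)\,p(y|T)$. The Cauchy--Schwarz inequality against $q(y)^{1/2}$, followed by Jensen's inequality, gives
\begin{equation}\label{eq:KL}
 -\log F\leq\bE\log\frac{p(y|T)}{q(y)}+\bE\log\frac{w_\ba(T|1)}{w_\bb(T^+|1)}.
\end{equation}
By Bartlett's decomposition, $t_j=L_{jj}^2$ has law $\chi^2_{N-j}$, and each $L_{jl}$ with $l<j$ is standard normal. The matrix $L$ is independent of $\zeta$. Hence
\begin{equation}\label{eq:mom}
 \bE t_j=N-j,\qquad\bE t_j^{-1}=\frac1{N-j-2},\qquad N\,\bE y_j^2=(N-j)\gamma_j+\sum_{0\leq l<j}\gamma_l.
\end{equation}

The first term on the right of \eqref{eq:KL} equals
$$
 \frac12\sum_{j=1}^n\bE\Big[\frac{t_j}N-1-\log\frac{t_j}N\Big]+\frac1{2N}\sum_{0\leq l<j\leq n}\frac{\gamma_l}{\gamma_j}.
$$
By $x-1-\log x\leq x+x^{-1}-2$ and \eqref{eq:mom}, the first sum is $\ll n/N+n^3/N^2$. By \eqref{eq:gam} and $N\geq n^2/\ell$, the whole expression is $\ll n^2/(N\ell)$.

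For the second term, $\det T^+=(1+|\tilde\zeta|^2/N)\det T$ gives $\prod t_j^+=(1+|\zeta|^2/M)\prod t_j$. So \eqref{eq:w} yields
$$
 \log\frac{w_\ba(T|1)}{w_\bb(T^+|1)}=\frac n2\log\frac MN+\sum_{j=1}^n\log\frac{\sqrt2\,\Gamma(a_j+\frac12)}{\Gamma(a_j)\sqrt{t_j}}-\frac{N-n-1}2\log\Big(1+\frac{|\zeta|^2}M\Big)+\frac{|y|^2}2.
$$
Since $\sqrt2\,\Gamma(a_j+\frac12)/\Gamma(a_j)=\bE\sqrt{t_j}\leq\sqrt{N-j}$, the $j$-th summand has expectation at most $\frac12\log\frac{N-j}{N-j-2}\ll1/N$. By \eqref{eq:mom}, $\bE|y|^2\leq\Sigma+n(1+\Sigma)/N$. By $\log(1+x)\geq x-x^2/2$ and $\bE|\zeta|^4\leq3\Sigma^2$,
$$
 (N-n-1)\,\bE\log\Big(1+\frac{|\zeta|^2}M\Big)\geq\Sigma-\frac{(n+2)\Sigma}M-\frac{3\Sigma^2}{2M}.
$$
The leading terms $\Sigma$ cancel. The second term in \eqref{eq:KL} is therefore at most a constant times $(n+n\Sigma+\Sigma^2)/N\ll n^2/(N\ell)$.
\end{proof}

\subsection{The sample complexity for displaced states}
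\begin{thm}\label{thm:disp}
For $n\geq1$ and $0<\epsilon<1$,
$$
 \frac{1-\epsilon}{\epsilon}\,\frac{n^2}{\log2n}\ll\Nf_1(n,1,\epsilon)\ll\frac1\epsilon\,\frac{n^2}{\log2n}.
$$
Consequently $\Nt_1(n,1,\epsilon)=\Theta_\epsilon(n^2/\log2n)$ for every fixed $\epsilon$.
\end{thm}
\begin{proof}
If an $N\to N+1$ cloner has fidelity at least $1-\epsilon$ on $\cS_1$, then Propositions~\ref{prop:Q} and \ref{prop:low} give $(N+1)\,\epsilon/(1-\epsilon)\gg n^2/\log2n$. This is the lower bound. The upper bound follows from Proposition~\ref{prop:up} and $1-F\leq-\log F$. Finally, a state having fidelity $F$ with a pure state lies at trace distance between $1-F$ and $\sqrt{1-F}$ from it. Hence
$$
 \Nf_1(n,1,\epsilon)\leq\Nt_1(n,1,\epsilon)\leq\Nf_1(n,1,\epsilon^2),
$$
which gives the last assertion.
\end{proof}

\begin{thebibliography}{AGHSV24}

\bibitem[AGHSV24]{AGHSV}
B.~Axelrod, S.~Garg, Y.~Han, V.~Sharan, and G.~Valiant.
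\newblock On the statistical complexity of sample amplification.
\newblock {\em Ann. Statist.}, 52, 2024. arXiv:2201.04315.

\bibitem[BCI+01]{BCIM}
S.~L. Braunstein, N.~J. Cerf, S.~Iblisdir, P.~van Loock, and S.~Massar.
\newblock Optimal cloning of coherent states with a linear amplifier and beam splitters.
\newblock {\em Phys. Rev. Lett.}, 86:4938, 2001.

\bibitem[BH96]{BH}
V.~Bu\v{z}ek and M.~Hillery.
\newblock Quantum copying: beyond the no-cloning theorem.
\newblock {\em Phys. Rev. A}, 54:1844, 1996.

\bibitem[CA14]{CA}
G.~Chiribella and G.~Adesso.
\newblock Quantum benchmarks for pure single-mode Gaussian states.
\newblock {\em Phys. Rev. Lett.}, 112:010501, 2014.

\bibitem[CFG+26]{CFG}
S.~Chen, M.~Fanizza, F.~Girardi, L.~Lami, F.~A. Mele, M.~Walter, and F.~Witteveen.
\newblock Optimal tomography of bosonic and fermionic Gaussian states.
\newblock {\em Preprint}, 2026. arXiv:2607.11847.

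\bibitem[CKN+05]{CKNWW}
N.~J. Cerf, O.~Kr\"uger, P.~Navez, R.~F. Werner, and M.~M. Wolf.
\newblock Non-Gaussian cloning of quantum coherent states is optimal.
\newblock {\em Phys. Rev. Lett.}, 95:070501, 2005.

\bibitem[CY14]{CY}
G.~Chiribella and Y.~Yang.
\newblock Optimal asymptotic cloning machines.
\newblock {\em New J. Phys.}, 16:063005, 2014.

\bibitem[DM76]{DM}
M.~Duflo and C.~C. Moore.
\newblock On the regular representation of a nonunimodular locally compact group.
\newblock {\em J. Funct. Anal.}, 21:209--243, 1976.

\bibitem[EG67]{EG}
W.~R. Emerson and F.~P. Greenleaf.
\newblock Covering properties and F{\o}lner conditions for locally compact groups.
\newblock {\em Math. Z.}, 102:370--384, 1967.

\bibitem[Gin75]{Gi}
S.~G. Gindikin.
\newblock Invariant generalized functions in homogeneous domains.
\newblock {\em Funct. Anal. Appl.}, 9:50--52, 1975.

\bibitem[HLVG26]{HLVG}
Y.~Herasymenko, J.~Lin, P.~Verduyn Lunel, and D.~Grinko.
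\newblock Approximate cloning of structured pure states.
\newblock {\em Preprint}, 2026. arXiv:2610.06723.

\bibitem[JS61]{JS}
W.~James and C.~Stein.
\newblock Estimation with quadratic loss.
\newblock In {\em Proc. Fourth Berkeley Symp. Math. Statist. Prob.}, volume~1, pages 361--379, 1961.

\bibitem[KH13]{KH}
W.~Kumagai and M.~Hayashi.
\newblock Quantum hypothesis testing for Gaussian states: quantum analogues of $\chi^2$, $t$-, and $F$-tests.
\newblock {\em Comm. Math. Phys.}, 318, 2013. arXiv:1110.6255.

\bibitem[Liu19]{Liu}
Z.~Liu.
\newblock The doubling archimedean zeta integrals for $p$-adic interpolation.
\newblock {\em arXiv preprint}, 2019.

\bibitem[OPA06]{OPA}
S.~Olivares, M.~G.~A. Paris, and U.~L. Andersen.
\newblock Cloning of Gaussian states by linear optics.
\newblock {\em Phys. Rev. A}, 73:062330, 2006.

\bibitem[Wer98]{We}
R.~F. Werner.
\newblock Optimal cloning of pure states.
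\newblock {\em Phys. Rev. A}, 58:1827, 1998.

\end{thebibliography}
\end{document}
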